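\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathbb G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\bt}{\boldsymbol\tau}
\newcommand{\mean}[1]{\langle #1\rangle}

\begin{document}

\title[Thin junction with an arbitrarily heavy node]
{Complete asymptotic expansions for the spectrum of a thin graph-like junction with an arbitrarily heavy node}
\author{Claude}
\date{Autonomous unpublished manuscript}

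\begin{abstract}
We study the eigenvibrations of a junction of thin curvilinear cylinders attached to a node of diameter $\cO(\e)$ and density of order $\e^{-\alpha}$. Mel'nyk obtained complete asymptotic expansions for $0\le\alpha\le1$, by an argument that needs simple limit eigenvalues and, for $\alpha>0$, rectilinear cylinders.

We construct and justify complete expansions of the eigenvalues and eigenfunctions for every real $\alpha$ and every multiplicity of the limit eigenvalue. The exponents in the eigenvalue series lie in $\Z+\alpha\Z$, except at a resonance for $\alpha=2$, where they are half-integers. For rectilinear cylinders the series converge and give the eigenvalues with an exponentially small error.

Examples show that the half-integers do occur, and that the scale $\e^{k-p\alpha}$, $k,p\ge0$, proposed earlier for irrational $\alpha\in(0,1)$, is too small when the limit eigenvalue is multiple.
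\end{abstract}

\keywords{thin graph-like junction, concentrated mass, multiple eigenvalue, asymptotic expansion, generalized power series}
\subjclass[2020]{35B25, 35C20, 35P15, 47A55}

\maketitle
\tableofcontents

\section{Introduction}

A vibrating network of thin rods or channels is usually modelled by a differential operator on a metric graph. For the Neumann Laplacian this model is justified by the convergence theorems of \cite{KZ,RS,EP}; a systematic account is given in \cite{Post}. A node that is no wider and no denser than the rods shows up only in the higher terms of the asymptotics. A heavy node can do more. It may change the vertex condition, disconnect the graph, or carry vibrations of its own.

Mel'nyk \cite{M} considered a thin junction whose node has density of order $\e^{-\alpha}$. He pointed out that different behaviour is to be expected for $\alpha<1$, $\alpha=1$, $1<\alpha<2$, $\alpha=2$ and $\alpha>2$, and he constructed complete expansions for $0\le\alpha\le1$. This leaves three questions.
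\begin{itemize}
\item What are the expansions for $\alpha>1$?
\item What form do they take if the limit eigenvalue is multiple?
\item Do the series converge?
\end{itemize}
We answer the first two questions in full, and the third for rectilinear cylinders.

\subsection{Statement of the problem}

Fix $J\ge1$ distinct rays issuing from the origin of $\R^3$. Let $(x_i,\overline x_i)$ be Cartesian coordinates in which the $i$-th ray is the positive $x_i$-axis. The thin cylinders are
\[
\Omega_\e^{(i)}=\{x:\ \e\ell_0<x_i<\ell_i,\ \ \overline x_i\in\e\,h_i(x_i)\,\omega_i\},\qquad i=1,\dots,J .
\]
Here $\omega_i\subset\R^2$ is a bounded Lipschitz domain and $h_i\in C^\infty[0,\ell_i]$ is positive. For some small $\delta>0$, the function $h_i$ equals $1$ on $[0,3\delta]$ and is constant on $[\ell_i-3\delta,\ell_i]$. The junction is called \emph{rectilinear} if all $h_i\equiv1$.

The node is $\Omega^{(0)}_\e=\e\,\Xi^{(0)}$, where $\Xi^{(0)}$ is a bounded Lipschitz domain whose boundary contains the faces $\Upsilon_i=\{\xi_i=\ell_0,\ \overline\xi_i\in\omega_i\}$. Put $\Xi^{(i)}=\{\xi_i>\ell_0,\ \overline\xi_i\in\omega_i\}$. We assume that the sets $\overline{\Xi^{(i)}}$, $i\ge1$, are pairwise disjoint and that $\overline{\Xi^{(i)}}\cap\overline{\Xi^{(0)}}=\overline{\Upsilon_i}$. Let $\Xi$ and $\Omega_\e$ be the interiors of $\bigcup_{i\ge0}\overline{\Xi^{(i)}}$ and $\bigcup_{i\ge0}\overline{\Omega_\e^{(i)}}$. We consider the problem
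\begin{equation}\label{problem}
\left\{\begin{array}{rcll}
-\Delta u&=&\lambda\,\rho_\e\,u&\text{in }\Omega_\e,\\
u&=&0&\text{on the bases }x_i=\ell_i\text{ of the cylinders},\\
\partial_\nu u&=&0&\text{on the rest of }\partial\Omega_\e .
\end{array}\right.
\end{equation}
The density $\rho_\e$ equals $1$ in the cylinders and $\e^{-\alpha}\varrho_0(x/\e)$ in the node. Here $\alpha\in\R$, and $\varrho_0\in L^\infty(\Xi^{(0)})$ has a positive lower bound. The problem is understood weakly, in the space $\cH_\e$ of real functions from $H^1(\Omega_\e)$ that vanish on the bases. Its eigenvalues, counted with multiplicity, are $0<\lambda_1(\e)\le\lambda_2(\e)\le\dots$. The junction of \cite{M} corresponds to $J=3$, the coordinate axes and circular cross-sections.

Throughout the paper $t^+=\max\{t,0\}$ and
\[
s=(\alpha-2)^+,\qquad m=\int_{\Xi^{(0)}}\varrho_0\,d\xi,\qquad p_i=|\omega_i|\,h_i^2,\qquad k_i=\Big(\int_0^{\ell_i}\frac{dt}{p_i}\Big)^{-1}.
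\]

{\bf Our aim} is to expand every eigenvalue $\lambda_n(\e)$, and the corresponding eigenfunctions, to all orders as $\e\to0$.

\subsection{Comments on the problem and the results}

The local vibrations produced by a concentrated mass were described by S\'anchez-Palencia \cite{SP}; see the review \cite{LP}. For a string the five cases were found by Oleinik \cite{O}, and expansions for integer $\alpha$ and $\alpha=\frac32$ were built in \cite{GNOS}. Metric graphs with $\alpha<2$ were treated in \cite{GH}. In related problems with a critical contrast of densities, the limit operator is non-self-adjoint and may have Jordan blocks \cite{BG,Gol,GGP}. In thin networks, large nodes act in a similar way to heavy ones: they produce a vertex condition with the spectral parameter, or decouple the edges \cite{EP,CEK}.

Two papers are closest to ours. The first is \cite{M}; we refer throughout to its arXiv version, which we have not compared with the journal version. Its Theorem 3.1 covers $\alpha=0$, and its Theorems 4.1, 4.2 and 5.1 cover $0<\alpha\le1$ for rectilinear cylinders. The profiles $h_i$ are differentiated there arbitrarily often, as they are here. The proofs rely on the assertion that all eigenvalues of the limit problem are simple. This assertion can fail: for three identical rectilinear cylinders of length $1$, the limit eigenvalue $\pi^2$ is double.

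The second is Grieser's paper \cite{Gr} on homogeneous networks with rectilinear edges. By scattering theory, it gives convergent expansions with exponentially small errors, including multiple and high eigenvalues. Thus for $\alpha=0$, $\varrho_0\equiv1$ and $h_i\equiv1$ our results on eigenvalues are essentially due to Grieser.

Our main result is Theorem~\ref{main}. For all $\alpha\in\R$ and $n\in\N$ it gives the expansion
\begin{equation}\label{intro}
\lambda_n(\e)\approx\e^{s}\Big(\Lambda_n+\sum_{\gamma>0}\mu_{\gamma,n}\,\e^{\gamma}\Big).
\end{equation}
The limit eigenvalues $\Lambda_n$ are described in \S\,\ref{sec-limit}. The exponents $\gamma$ belong to a finitely generated semigroup in $\Z+\alpha\Z$, or in $\frac12\Z$ at a resonance for $\alpha=2$. No simplicity is assumed, and the cylinders may be curvilinear. For a rectilinear junction the series converges, and its sum differs from $\lambda_n(\e)$ by $\cO(e^{-c_0/\e})$. We make no claim about convergence for curvilinear cylinders.

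Multiplicity changes the answer, and not only the proof. Proposition~\ref{scale} exhibits a junction of the type considered in \cite{M} for which \eqref{intro} contains a term $\e^{k+p\alpha}$ with $k\in\Z$ and $p\ge1$. So \cite[Theorem 4.1]{M} does need a simplicity hypothesis.

The method is as follows. We weight the mean displacement of the node, its deformation and the transversal corrections by suitable powers of $\e$. The problem then becomes a symmetric pencil on a fixed space, given by power series in a few small parameters, and its limit is self-adjoint even for $\alpha=2$. A multiple eigenvalue reduces to a symmetric matrix, which we diagonalize over series with real exponents.

Section~\ref{sec-aux} contains auxiliary statements. The series are constructed in Section~\ref{sec-constr} and justified in Section~\ref{sec-just}, which ends with the first corrections in all five cases. Section~\ref{sec-unif} gives an estimate for rectilinear junctions that is uniform in $n$ and $\alpha$. Section~\ref{sec-sharp} contains the examples.

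\section{Auxiliary inequalities and statements}\label{sec-aux}

We always take $\e$ sufficiently small. The positive constants $C$ and $c_0$ do not depend on $\e$. For a bilinear form $a$ we write $a[u]=a(u,u)$. Put
\begin{gather*}
a_\e(u,\psi)=\e^{-2}\int_{\Omega_\e}\nabla u\cdot\nabla\psi\,dx,\qquad
b_\e(u,\psi)=\e^{s-2}\int_{\Omega_\e}\rho_\e u\psi\,dx,\\
\|u\|_\e^2=a_\e[u]+b_\e[u].
\end{gather*}
The eigenvalues of the pair $(a_\e,b_\e)$ are $\nu_n=\e^{-s}\lambda_n(\e)$. Let $u_n^\e$ be corresponding $b_\e$-orthonormal eigenfunctions.

For $u\in\cH_\e$ put $N(\xi)=u(\e\xi)$ in $\Xi^{(0)}$. In $\Omega_\e^{(i)}$ we use the variable $y=\overline x_i/(\e h_i(x_i))\in\omega_i$ and write $u=w_i(x_i)+u_i^\perp(x_i,y)$, where $u_i^\perp$ has zero mean in $y$. With $D_i=\partial_{x_i}-(h_i'/h_i)\,y\cdot\nabla_y$,
\begin{align}
a_\e[u]&=\frac1\e\int_{\Xi^{(0)}}|\nabla N|^2+\sum_i\int_{\e\ell_0}^{\ell_i}\!\int_{\omega_i}\Big(h_i^2\,|w_i'+D_iu_i^\perp|^2+\frac{|\nabla_yu_i^\perp|^2}{\e^2}\Big),\label{a}\\
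\e^{-s}b_\e[u]&=\e^{1-\alpha}\int_{\Xi^{(0)}}\varrho_0N^2+\sum_i\int_{\e\ell_0}^{\ell_i}\!\int_{\omega_i}h_i^2\,\big(w_i^2+|u_i^\perp|^2\big).\label{b}
\end{align}
Let $\varkappa^2$ be the least positive Neumann eigenvalue of the domains $\omega_1,\dots,\omega_J$.

\begin{lemma}\label{apriori}
For $u\in\cH_\e$, with $L^2$-norms on the left,
\[
\e^{-1}\|\nabla N\|^2+\sum_i\Big(\|w_i'\|^2+\|\partial_{x_i}u_i^\perp\|^2+\e^{-2}\|\nabla_yu_i^\perp\|^2+\e^{-2}\|u_i^\perp\|^2\Big)\le C\,a_\e[u].
\]
\end{lemma}

\begin{proof}
The first term and the last two are bounded by \eqref{a} and the Poincar\'e inequality in $\omega_i$. Hence $w_i'+\partial_{x_i}u_i^\perp=(w_i'+D_iu_i^\perp)+(h_i'/h_i)\,y\cdot\nabla_yu_i^\perp$ is bounded as well. The two summands on the left are orthogonal in $L^2(\omega_i)$.
\end{proof}

\begin{lemma}\label{decay}
Let $|z|\le\varkappa^2/2$, and let $Y\in H^1(\Xi^{(i)})$ have zero mean over the cross-sections. Suppose that $\int\nabla Y\cdot\nabla\psi=\int(zY+g)\psi$ for all $\psi\in H^1(\Xi^{(i)})$ that have zero means and vanish on $\Upsilon_i$. Then
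\[
\|e^{\varkappa\xi_i/2}Y\|_{H^1}\le C\big(\|Y\|_{H^1}+\|e^{\varkappa\xi_i/2}g\|_{L^2}\big).
\]
\end{lemma}

\begin{proof}
Take $\psi=(e^{2\phi}-1)Y$ with $\phi=\frac\varkappa2\min\{\xi_i-\ell_0,R\}$. We have
\[
\int\nabla Y\cdot\nabla(e^{2\phi}Y)=\|\nabla(e^\phi Y)\|^2-\|\phi'e^\phi Y\|^2,\qquad
\varkappa\|e^\phi Y\|\le\|\nabla(e^\phi Y)\|.
\]
Therefore $\frac14\|\nabla(e^\phi Y)\|^2\le C\|Y\|_{H^1}^2+2\|e^\phi g\|\,\|e^\phi Y\|$. It remains to absorb the last factor and let $R\to\infty$.
\end{proof}

For an additive group $\G\subset\R$, let $\mathscr S(\G)$ be the class of formal series $\sum v_\gamma\e^\gamma$ whose exponents lie in some finitely generated semigroup $\Gamma\subset\G\cap[0,\infty)$. Such a $\Gamma$ has finitely many elements below any bound. A series is \emph{convergent} if $\sum\|v_\gamma\|\e^\gamma<\infty$ for some $\e>0$.

Sums and products preserve both the class and convergence. So does the substitution of series without constant term into an analytic function. The same is true of division by the leading power $\e^{\gamma_0}$. Indeed, let $g_1,\dots,g_k>0$ generate $\Gamma$. Removing generators one at a time, we write any $\gamma\in\Gamma$ with $\gamma\ge\gamma_0$ as an element of $\Gamma$ plus an element of the finite set $\Gamma\cap[\gamma_0,\gamma_0+\max g_j)$. So the numbers $\gamma-\gamma_0$ again lie in a finitely generated semigroup.

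The next lemma is a variant of Rellich's theorem \cite{Re}. Algebraic versions for fields of power series are in \cite{KO}, and \cite{PR} is a survey. We give the standard splitting argument, because we need to control both the exponents and the convergence.

\begin{lemma}\label{rellich}
For every real symmetric matrix $H\in\mathscr S(\G)$ there is an orthogonal matrix $O\in\mathscr S(\G)$ such that $O^THO$ is diagonal. If $H$ is convergent, so is $O$.
\end{lemma}

\begin{proof}
We use induction on the size of $H$. If $H$ is scalar, there is nothing to prove. Otherwise $H=\mu I+\e^{\gamma_0}(H_0+H_1)$, where $\mu$ is a scalar series, $H_0\ne0$ is a constant traceless matrix, and $H_1\in\mathscr S(\G)$ has no constant term. Let $P_0$ be the eigenprojection for the largest eigenvalue of $H_0$; then $P_0\neq0,I$.

For small symmetric $Y$, the corresponding Riesz projection $P$ of $H_0+Y$ is analytic in $Y$. So is the matrix
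\begin{equation}\label{kato}
\mathsf U=\big(PP_0+(I-P)(I-P_0)\big)\big(I-(P-P_0)^2\big)^{-1/2},
\end{equation}
which is orthogonal and satisfies $\mathsf UP_0=P\mathsf U$ \cite[Ch.~I, \S\S\,4.6, 6.8]{Kato}. Thus $\mathsf U^T(H_0+Y)\mathsf U$ commutes with $P_0$. These are identities between power series in $Y$, so we may substitute $Y=H_1$. This splits $H$ into two smaller symmetric blocks of the same class, convergent if $H$ is.
\end{proof}

\section{Construction of the asymptotic expansions}\label{sec-constr}

\subsection{Inner and regular parts of the asymptotics}

Let $\cN$ be the space of functions $N$ on $\Xi$ such that $\nabla N\in L^2(\Xi)$ and, for each $i$, the mean of $N$ over a cross-section of $\Xi^{(i)}$ does not depend on $\xi_i$. We denote this mean by $\mean N_i$ and put $N^\perp=N-\mean N_i$ in $\Xi^{(i)}$. Let
\[
q(N,V)=\int_\Xi\nabla N\cdot\nabla V\,d\xi,\qquad
\mathcal Z=\Big\{Z\in\cN:\ \int_{\Xi^{(0)}}\varrho_0Z\,d\xi=0\Big\}.
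\]
By the Poincar\'e inequality, $\mathcal Z$ is a Hilbert space with the scalar product $q$. Put $K_i=[3\delta,\ell_i-3\delta]$, and let $H^1_\perp(\omega_i)$ consist of the functions from $H^1(\omega_i)$ with zero mean. Our unknown is
\[
f=(c,Z,v,U)\in X:=\R\times\mathcal Z\times\prod_iH^1_0(0,\ell_i)\times\prod_iL^2\big(K_i;H^1_\perp(\omega_i)\big).
\]
For a rectilinear junction the component $U$ is omitted everywhere.

The dense subspace $\cD\subset X$ is defined by three conditions: $v_i\in C^\infty[0,\ell_i]$; the extension of $U_i$ by zero belongs to $C^\infty(\R;H^1_\perp(\omega_i))$; and
\[
|f|_\varkappa:=\sum_i\|e^{\varkappa\xi_i/2}Z^\perp\|_{H^1(\Xi^{(i)})}<\infty .
\]

With $\beta=\min\{1,(\alpha-1)^+\}$, we introduce the parameters
\begin{equation}\label{param}
\tau=\e^{1/2},\quad\sigma=\e^{\beta/2},\quad d_1=\e^{(1-\alpha)^+},\quad d_2=\e^{(2-\alpha)^+},\quad d_3=\e^{s}.
\end{equation}
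Those with exponent zero are equal to $1$ once and for all. The others are called \emph{free}. They are treated as independent small variables and form the vector $\bt$. All of $\tau^2,\sigma^2,d_1,d_2,d_3$ are monomials in $\e^{\gamma_1}$ and $\e^{\gamma_2}$, where
\begin{equation}\label{gammas}
(\gamma_1,\gamma_2)=\begin{cases}(1,\ 1-\alpha),&\alpha<1,\\ (\alpha-1,\ 2-\alpha),&1<\alpha<2,\\ (1,\ \alpha-2),&\alpha>2,\\ (1,\ 1),&\alpha\in\{1,2\}.\end{cases}
\end{equation}

Fix a smooth function $\theta$ with $\theta(0)=1$ and $\theta(t)=0$ for $t\ge\delta$. We parametrize $[\e\ell_0,\ell_i]$ by $x_i=t+\e\ell_0\theta(t)$, $t\in[0,\ell_i]$. Put
\[
\varphi_i(t)=k_i\int_t^{\ell_i}\frac{dt'}{p_i(t')},\qquad w_i=v_i+\big(\sigma c+\tau\mean Z_i\big)\varphi_i .
\]
Then $\varphi_i(0)=1$, $\int p_i(\varphi_i')^2=k_i$, and $\int p_i\varphi_i'v_i'=0$ for $v_i\in H_0^1(0,\ell_i)$. Let $\chi$ be a smooth cut-off function equal to $1$ on $[0,\delta]$ and to $0$ on $[2\delta,\infty)$. For $f\in\cD$ our ansatz is the function $T_\e f\in\cH_\e$ given by
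\begin{equation}\label{ansatz}
T_\e f=\begin{cases}\sigma c+\tau Z(x/\e)&\text{in }\Omega_\e^{(0)},\\
w_i(t)+\tau\chi(x_i)Z^\perp(x/\e)+\e\,U_i(x_i,y)&\text{in }\Omega_\e^{(i)}.\end{cases}
\end{equation}

Formulas \eqref{a} and \eqref{b} lead to the following symmetric forms on $\cD$:
\begin{align*}
A(f,\tilde f)={}&q(Z,\tilde Z)+\sum_i\int_0^{\ell_i}\frac{p_i\,w_i'\tilde w_i'}{1+\tau^2\ell_0\theta'}\,dt
+\sum_i\int_{K_i}\!\int_{\omega_i}\nabla_yU_i\cdot\nabla_y\tilde U_i\\
&+\sum_i\int_{K_i}\!\int_{\omega_i}h_i^2\Big(\tau^2\big(w_i'\,D_i\tilde U_i+\tilde w_i'\,D_iU_i\big)+\tau^4D_iU_i\,D_i\tilde U_i\Big),\\
B(f,\tilde f)={}&d_1\,m\,c\tilde c+d_2\int_{\Xi^{(0)}}\varrho_0Z\tilde Z
+d_3\sum_i\int_0^{\ell_i}p_i\,(1+\tau^2\ell_0\theta')\,w_i\tilde w_i\,dt\\
&+d_3\tau^4\sum_i\Big(\int_{\Xi^{(i)}}Z^\perp\tilde Z^\perp+\int_{K_i}\!\int_{\omega_i}h_i^2U_i\tilde U_i\Big).
\end{align*}
In the term containing $w_i'$, the derivative $\partial_{x_i}\tilde U_i$ drops out because it has zero mean. In the term containing $D_iU_i$, we move this derivative off $\tilde U_i$ by integration by parts. Then, for $f\in\cD$, the functionals $A(f,\cdot)$ and $B(f,\cdot)$ are bounded on $X$ and analytic in $\bt$ near $0$. For a rectilinear junction, $A$ and $B$ are bounded forms on $X$ that are analytic in $\bt$.

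\begin{lemma}\label{transfer}
There are linear maps $S_\e:\cH_\e\to X$ with $\|S_\e\psi\|_X\le C\|\psi\|_\e$ and the following properties. For $f\in\cD$, the vector $f^\chi=S_\e T_\e f$ is obtained from $f$ by replacing $Z^\perp$ with $\chi(\e\xi_i)Z^\perp$. Moreover, for $\psi\in\cH_\e$ and the values \eqref{param},
\begin{multline}\label{tr}
|a_\e(T_\e f,\psi)-A(f,S_\e\psi)|+|b_\e(T_\e f,\psi)-B(f,S_\e\psi)|\\
\le Ce^{-c_0/\e}\,|f|_\varkappa\,\|S_\e\psi\|_X .
\end{multline}
\end{lemma}

\begin{proof}
Let $\tilde N,\tilde w_i,\psi_i^\perp$ be the components of $\psi$ from Section~\ref{sec-aux}, with $\tilde w_i$ written in the variable $t$. Let $\chi_1$ be a cut-off function equal to $1$ on $[0,2\delta]$ and to $0$ on $[3\delta,\infty)$. Define $S_\e\psi=(\tilde c,\tilde Z,\tilde v,\tilde U)$ by
\begin{gather*}
\sigma\tilde c=\frac1m\int_{\Xi^{(0)}}\varrho_0\tilde N,\qquad
\tau\tilde Z=\tilde N-\sigma\tilde c\ \text{ in }\Xi^{(0)},\qquad
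\tau\tilde Z^\perp=\chi_1\psi_i^\perp\ \text{ in }\Xi^{(i)},\\
\tilde v_i=\tilde w_i-\tilde w_i(0)\varphi_i,\qquad \e\,\tilde U_i=\psi_i^\perp\ \text{ on }K_i .
\end{gather*}
Note that $\tilde w_i(0)=\sigma\tilde c+\tau\mean{\tilde Z}_i$. Lemma~\ref{apriori} bounds $\tilde Z$, $\tilde v$, $\tilde U$ and $\tilde w_i(0)$ by $C\|\psi\|_\e$. If $\alpha<1$, then $\sigma=1$, and this bounds $\tilde c$. If $\alpha\ge1$, then $m\tilde c^2\le b_\e[\psi]$ by \eqref{b}.

The formula for $S_\e T_\e f$ is immediate. Now substitute \eqref{ansatz} into the polarized formulas \eqref{a} and \eqref{b}. The term $\chi Z^\perp$ is supported where $\chi_1=1$ and $h_i'=0$. The term $U_i$ and the function $h_i'$ are supported in $K_i$. Where $h_i'=0$, the means and the mean-free parts are orthogonal. This gives the exact identities
\[
a_\e(T_\e f,\psi)=A(f^\chi,S_\e\psi),\qquad b_\e(T_\e f,\psi)=B(f^\chi,S_\e\psi).
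\]
Finally, $f-f^\chi$ has only a $Z^\perp$-component. It is supported in $\xi_i\ge\delta/\e$, so its $H^1$-norm is at most $Ce^{-\varkappa\delta/(2\e)}|f|_\varkappa$.
\end{proof}

\subsection{The limit spectral problems}\label{sec-limit}

Let $A_0$ and $B_0$ be the forms at $\bt=0$. Both are bounded and non-negative on $X$, and $B_0$ is compact and of infinite rank. The form $A_0$ controls $Z$, $v$ and $U$. For $\alpha\le1$ it also contains the term $c^2\sum k_i$, while for $\alpha>1$ we have $B_0[f]\ge mc^2$. So $A_0+B_0$ is an equivalent scalar product on $X$. Consequently the \emph{limit problem}
\begin{equation}\label{limit}
A_0(f,\cdot)=\Lambda\,B_0(f,\cdot)
\end{equation}
has eigenvalues $0\le\Lambda_1\le\Lambda_2\le\dots\to\infty$, and the Fredholm alternative holds for $A_0-\Lambda B_0$.

To write \eqref{limit} in the usual form, put $N=c+Z$. Put $W_i=v_i+c\varphi_i$ if $\alpha\le1$, and $W_i=v_i$ if $\alpha>1$. Let $F_i=p_i(0)W_i'(0)$. We need the equations on the edges,
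\begin{equation}\label{edge}
-(p_iW_i')'=\Lambda\,p_iW_i\ \text{ in }(0,\ell_i),\qquad W_i(\ell_i)=0,
\end{equation}
and the local problem
\begin{equation}\label{local}
N\in\cN,\qquad q(N,V)=\eta\int_{\Xi^{(0)}}\varrho_0NV\,d\xi\quad\forall\,V\in\cN .
\end{equation}
The latter has eigenvalues $0=\eta_1<\eta_2\le\dots$. The \emph{Dirichlet spectrum} consists of the eigenvalues of the $J$ separate problems \eqref{edge} with $W_i(0)=0$. Eigenvectors of \eqref{limit} always have $U=0$, and the five cases are as follows.
\begin{enumerate}
\item $\alpha<1$. Here $Z=0$, and $W$ solves \eqref{edge} with the Kirchhoff conditions $W_1(0)=\dots=W_J(0)=:W(0)$ and $\sum F_i=0$.
\item $\alpha=1$. The same holds, with $\sum F_i=-\Lambda\,m\,W(0)$.
\item $1<\alpha<2$. The spectrum consists of $\Lambda_1=0$ and the Dirichlet spectrum. Here $Z=0$.
\item $\alpha=2$. The spectrum is the union of $\{\eta_n\}$ and the Dirichlet spectrum.
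\item $\alpha>2$. Here $\Lambda_n=\eta_n$ and $v=0$.
\end{enumerate}
For $\alpha>1$ the eigenvalue $0$ is simple, with eigenvector $(1,0,0,0)$, and all other eigenvectors have $c=0$. We call $\Lambda$ \emph{resonant} if $\alpha=2$ and $\Lambda$ belongs both to $\{\eta_n\}$ and to the Dirichlet spectrum.

\subsection{Scheme of the construction}

A functional on $X$ is called \emph{regular} if it has the form
\[
\tilde f\mapsto\mathcal F_0\big(\tilde c,\tilde Z|_{\Xi^{(0)}}\big)+\sum_i\Big(\int_{\Xi^{(i)}}Y_i\tilde Z^\perp+\int_0^{\ell_i}g_i\tilde v_i+\int_{K_i}V_i(x_i)\big(\tilde U_i(x_i)\big)\,dx_i\Big).
\]
Here $\mathcal F_0$ is bounded on $\R\times H^1(\Xi^{(0)})$, $e^{\varkappa\xi_i/2}Y_i\in L^2$, $g_i\in C^\infty[0,\ell_i]$, and $V_i\in C^\infty(\R;H^1_\perp(\omega_i)')$ is supported in $K_i$.

\begin{lemma}\label{regular}
If $f\in\cD$, then all Taylor coefficients in $\bt$ of $A(f,\cdot)-A_0(f,\cdot)$ and of $B(f,\cdot)$ are regular. Conversely, if $f\in X$ and $(A_0-\Lambda B_0)(f,\cdot)$ is regular, then $f\in\cD$. In particular, the eigenvectors of \eqref{limit} belong to $\cD$.
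\end{lemma}

\begin{proof}
The first claim is read off from the formulas for $A$ and $B$, after integrating by parts the terms with $\tilde v_i'$. We use here that $h_i'$ and $U_i$ are smooth and supported in $K_i$.

For the converse we test with one component at a time. Testing with $\tilde v_i$ gives an ordinary differential equation with smooth data, so $v_i$ is smooth. Testing with $\tilde U_i$ gives $\int_{\omega_i}\nabla_yU_i\cdot\nabla_y\psi=V_i(x_i)(\psi)$ for all $\psi\in H^1_\perp(\omega_i)$. Thus $U_i(x_i)$ is the image of $V_i(x_i)$ under a fixed bounded operator. Testing with $\tilde Z$ supported in $\Xi^{(i)}$ and using Lemma~\ref{decay}, we get $|f|_\varkappa<\infty$.
\end{proof}

\begin{proposition}\label{frame}
Let $\Lambda$ be an eigenvalue of \eqref{limit} with eigenspace $E$, $\dim E=r$. There are formal power series in $\bt$, namely a row $\Psi=(\Psi_1,\dots,\Psi_r)$ with coefficients in $\cD$ and a symmetric $r\times r$ matrix $H$ with $H(0)=\Lambda I$, such that
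\begin{equation}\label{fr}
A(\Psi,\cdot)=B(\Psi,\cdot)\,H,\qquad B(\Psi_j,\Psi_l)=\delta_{jl}.
\end{equation}
The series $H$ is even in $\sigma$ when $\sigma$ is free. It is even in $\tau$ unless $\Lambda$ is resonant. For a rectilinear junction, $\Psi$ and $H$ converge near $\bt=0$.
\end{proposition}

\begin{proof}
{\bf 1.} Fix a $B_0$-orthonormal basis $\Phi^0=(\Phi^0_1,\dots,\Phi_r^0)$ of $E$. We look for series $\Phi$ and $L$ with $\Phi(0)=\Phi^0$, $L(0)=\Lambda I$ and
\begin{equation}\label{norm}
A(\Phi,\cdot)=B(\Phi,\cdot)\,L,\qquad B_0(\Phi_j^0,\Phi_l)=\delta_{jl}.
\end{equation}
The coefficients of $\bt^{\mathbf k}$, $\mathbf k\ne0$, must satisfy
\begin{equation}\label{rec}
(A_0-\Lambda B_0)(\Phi_{\mathbf k},\cdot)-B_0(\Phi^0,\cdot)\,L_{\mathbf k}=\mathcal F_{\mathbf k},\qquad B_0(\Phi_j^0,\Phi_{\mathbf k})=0\quad\forall j,
\end{equation}
where $\mathcal F_{\mathbf k}$ depends only on coefficients of lower degree. Testing with $\Phi^0$ determines $L_{\mathbf k}$. The Fredholm alternative then gives a unique $\Phi_{\mathbf k}$. By Lemma~\ref{regular} and induction, $\mathcal F_{\mathbf k}$ is regular and $\Phi_{\mathbf k}\in\cD^r$. Thus \eqref{norm} has exactly one formal solution.

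The left-hand sides of \eqref{rec} are the linearization of \eqref{norm}, and they define an isomorphism of $X^r\times\R^{r\times r}$ onto $(X')^r\times\R^{r\times r}$. In the rectilinear case \eqref{norm} is an analytic equation in these spaces. So the series converge by the analytic implicit function theorem.

{\bf 2.} Let $G=\big(B(\Phi_j,\Phi_l)\big)$, so that $G(0)=I$. The matrix $GL=\big(A(\Phi_j,\Phi_l)\big)$ is symmetric. Hence $\Psi=\Phi\,G^{-1/2}$ and $H=G^{1/2}LG^{-1/2}$ satisfy \eqref{fr}, and $H$ is symmetric.

{\bf 3.} Let $\iota$ be the involution $Z\mapsto-Z$ of $X$. The forms $A$ and $B$ do not change if we apply $\iota$ to both arguments and replace $\tau$ by $-\tau$. If $\Lambda$ is not resonant, then $\iota=\pm I$ on $E$ by \S\,\ref{sec-limit}. Then $(\pm\iota\Phi(-\tau),L(-\tau))$ also solves \eqref{norm}. By uniqueness, $L$, $G$ and $H$ are even in $\tau$. For $\alpha>1$ the same argument applies to $(\sigma,c)\mapsto(-\sigma,-c)$.
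\end{proof}

Now substitute the values \eqref{param}. Put
\begin{equation}\label{group}
\G=\Z+\alpha\Z\ \text{ if $\Lambda$ is not resonant},\qquad\G=\tfrac12\Z\ \text{ if it is}.
\end{equation}
Then $H\in\mathscr S(\G)$. In the non-resonant case $H$ is even a power series in $\e^{\gamma_1}$ and $\e^{\gamma_2}$. Let $\mathcal I=\{j:\Lambda_j=\Lambda\}$. Take $O$ from Lemma~\ref{rellich}, and denote by $\hat\nu_j$ and $f_j$, $j\in\mathcal I$, the diagonal entries of $O^THO$ and the entries of $\Psi O$. We obtain series
\begin{equation}\label{series}
\hat\nu_j=\sum_\gamma\mu_{\gamma,j}\,\e^\gamma\in\mathscr S(\G),\qquad
f_j=\sum_\gamma f_{\gamma,j}\,\e^\gamma\in\mathscr S\big(\tfrac12\Z+\tfrac\alpha2\Z\big),
\end{equation}
with $\mu_{0,j}=\Lambda$ and $f_{\gamma,j}\in\cD$. They satisfy formally
\begin{equation}\label{formal}
A(f_j,\cdot)=\hat\nu_j\,B(f_j,\cdot),\qquad B(f_j,f_l)=\delta_{jl},
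\end{equation}
and they converge in the rectilinear case. We number the series $\hat\nu_j$ in non-decreasing order, comparing two series by the first coefficient in which they differ.

\section{Justification}\label{sec-just}

\begin{lemma}\label{conv}
For every $n$ we have $\nu_n\to\Lambda_n$ as $\e\to0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{transfer}, $a_\e(T_\e f,T_\e\tilde f)\to A_0(f,\tilde f)$ and $b_\e(T_\e f,T_\e\tilde f)\to B_0(f,\tilde f)$ for $f,\tilde f\in\cD$. Applying the minimax principle to the images of the first $n$ eigenvectors of \eqref{limit}, we get $\limsup\nu_n\le\Lambda_n$.

Hence the vectors $g_l=S_\e u_l^\e$, $l\le n$, are bounded in $X$. Any sequence $\e\to0$ has a subsequence along which $g_l\rightharpoonup g_l^0$ and $\nu_l\to\nu_l^0$. For $f\in\cD$, pass to the limit in $a_\e(T_\e f,u_l^\e)=\nu_l\,b_\e(T_\e f,u_l^\e)$ by means of \eqref{tr}. This gives $A_0(f,g_l^0)=\nu_l^0B_0(f,g_l^0)$, and by density the identity holds for all $f\in X$.

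By \eqref{b} and Lemma~\ref{apriori}, $\delta_{jl}=b_\e(u_j^\e,u_l^\e)=B_0(g_j,g_l)+o(1)$. Since $B_0$ is compact, $B_0(g_j^0,g_l^0)=\delta_{jl}$. So \eqref{limit} has $n$ independent eigenvectors with eigenvalues at most $\nu_n^0$, and therefore $\Lambda_n\le\nu_n^0$.
\end{proof}

Fix $M>0$. Let $\hat\nu_j^{(M)}$ and $f_j^{(M)}$ be the sums of the terms in \eqref{series} with $\gamma<M$. In the rectilinear case we also allow $M=\infty$, meaning the sums of the whole series. Put
\[
\mathfrak U_j^{(M)}=T_\e f_j^{(M)},\qquad R_\e=\e^M\ \text{ for }M<\infty,\qquad R_\e=e^{-c_0/\e}\ \text{ for }M=\infty .
\]

\smallskip
{\it Step 1: residuals.} Let $M<\infty$. The functional $(A-\hat\nu_j^{(M)}B)(f_j^{(M)},\cdot)$ is a convergent series with values in $X'$. By \eqref{formal} it has no terms with exponents below $M$, so its norm is $\cO(\e^M)$. Likewise $B(f_j^{(M)},f_l^{(M)})=\delta_{jl}+\cO(\e^M)$.

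Let $M=\infty$. Then \eqref{formal} holds exactly, and $f_j^{(\infty)}$ is bounded in $X$ as $\e\to0$. Its $v$-component solves ordinary differential equations with smooth coefficients. Its $Z^\perp$-component satisfies Lemma~\ref{decay} with $g=0$ and $z=\e^{2+s}\hat\nu_j^{(\infty)}$. So $f_j^{(\infty)}\in\cD$ and $|f_j^{(\infty)}|_\varkappa\le C$.

In both cases Lemma~\ref{transfer} gives, for $\psi\in\cH_\e$ and $j,l\in\mathcal I$,
\begin{equation}\label{resid}
\begin{gathered}
\big|a_\e(\mathfrak U_j^{(M)},\psi)-\hat\nu_j^{(M)}\,b_\e(\mathfrak U_j^{(M)},\psi)\big|\le CR_\e\|\psi\|_\e,\\
b_\e(\mathfrak U_j^{(M)},\mathfrak U_l^{(M)})=\delta_{jl}+\cO(R_\e).
\end{gathered}
\end{equation}

\smallskip
{\it Step 2: eigenvalues.} We argue as in the lemma of Vishik and Lyusternik \cite{VL}, keeping track of multiplicities. Write $\mathfrak U_j^{(M)}=\sum_lP_{lj}u_l^\e$. The functions $(1+\nu_l)^{-1/2}u_l^\e$ form an orthonormal basis for the norm $\|\cdot\|_\e$. So \eqref{resid} yields
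\begin{equation}\label{pars}
\sum_{l\ge1}\frac{\big(\nu_l-\hat\nu_j^{(M)}\big)^2}{1+\nu_l}\,P_{lj}^2\le CR_\e^2 .
\end{equation}
By Lemma~\ref{conv}, $|\nu_l-\hat\nu_j^{(M)}|\ge c_0(1+\nu_l)$ for all $l\notin\mathcal I$. Hence
\begin{equation}\label{tail}
\Big\|\sum_{l\notin\mathcal I}P_{lj}u_l^\e\Big\|_\e\le CR_\e,
\end{equation}
and the matrix $P=(P_{lj})_{l,j\in\mathcal I}$ satisfies $P^TP=I+\cO(R_\e)$.

In particular $|\det P|\ge\frac12$ and $|P_{lj}|\le2$. So there is a permutation $j\mapsto l(j)$ of $\mathcal I$ with $|P_{l(j)j}|\ge c_0$ for all $j$. By \eqref{pars}, $|\nu_{l(j)}-\hat\nu_j^{(M)}|\le CR_\e$. Arranging two lists of numbers in non-decreasing order does not increase their maximal distance. Therefore
\begin{equation}\label{evest}
\big|\nu_j-\hat\nu_j^{(M)}\big|\le CR_\e,\qquad j\in\mathcal I .
\end{equation}

\smallskip
{\it Step 3: eigenfunctions.} For $n\in\mathcal I$, let $\mathcal I_n$ be the set of $j\in\mathcal I$ whose series $\hat\nu_j$ coincides with $\hat\nu_n$. Choose $g\ge0$ so that any two distinct series $\hat\nu_j$ already differ at an exponent not exceeding $g$, and let $M>g$.

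For $j\in\mathcal I_n$ and $l\in\mathcal I\setminus\mathcal I_n$, estimate \eqref{evest} gives $|\nu_l-\hat\nu_j^{(M)}|\ge c_0\e^g$. So $P_{lj}=\cO(R_\e\e^{-g})$ by \eqref{pars}. It follows that the block $(P_{lj})_{l,j\in\mathcal I_n}$ lies within $CR_\e\e^{-g}$ of an orthogonal matrix $(P'_{lj})$. Together with \eqref{tail}, this gives
\[
\Big\|\mathfrak U_j^{(M)}-\sum_{l\in\mathcal I_n}P'_{lj}u_l^\e\Big\|_\e\le CR_\e\,\e^{-g},\qquad j\in\mathcal I_n .
\]
If $M=\infty$, we absorb $\e^{-g}$ by decreasing $c_0$. For any finite $M>0$, we apply the estimate with $M+g$ in place of $M$. We then use $\|\mathfrak U_j^{(M+g)}-\mathfrak U_j^{(M)}\|_\e\le C\e^M$, which holds because $\|T_\e f\|_\e$ is bounded for each fixed $f\in\cD$.

\smallskip
We have proved our main result.

\begin{theorem}\label{main}
Let $\alpha\in\R$ and $n\in\N$ be arbitrary. Let $\Lambda_n$ be the $n$-th eigenvalue of \eqref{limit}, of any multiplicity, and let $\G$ be the group \eqref{group} for $\Lambda=\Lambda_n$.
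\begin{enumerate}
\item[(i)] There are a finitely generated semigroup $\Gamma\subset\G\cap[0,\infty)$ and numbers $\mu_{\gamma,n}$, with $\mu_{0,n}=\Lambda_n$, such that for every $M>0$
\[
\Big|\lambda_n(\e)-\e^{s}\sum_{\gamma\in\Gamma,\ \gamma<M}\mu_{\gamma,n}\,\e^\gamma\Big|\le C_M\,\e^{s+M}.
\]
If $\Lambda_n$ is simple, one can take $\Gamma=\{j\gamma_1+l\gamma_2:\ j,l\in\N\cup\{0\}\}$, with $\gamma_1,\gamma_2$ from \eqref{gammas}.

\item[(ii)] Let $\mathcal I_n$ be the set of indices whose eigenvalues have the same series as $\lambda_n(\e)$. For every $M>0$, the span of $\{u_l^\e:\ l\in\mathcal I_n\}$ has a $b_\e$-orthonormal basis $\{\tilde u_j^\e\}$ such that
\[
\big\|\tilde u_j^\e-\mathfrak U_j^{(M)}\big\|_\e\le C_M\,\e^M,\qquad j\in\mathcal I_n .
\]
If $\mathcal I_n=\{n\}$, in particular if $\Lambda_n$ is simple, then $\tilde u_n^\e=\pm u_n^\e$.

\item[(iii)] If the junction is rectilinear, the series \eqref{series} converge absolutely for small $\e$, and
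\[
\Big|\lambda_n(\e)-\e^{s}\sum_{\gamma\in\Gamma}\mu_{\gamma,n}\,\e^\gamma\Big|\le Ce^{-c_0/\e}.
\]
Statement {\rm(ii)} then also holds with $\mathfrak U_j^{(\infty)}$ and the error $Ce^{-c_0/\e}$.
\end{enumerate}
The constants may depend on $n$ and $\alpha$.
\end{theorem}

Let us compute the first corrections. Let $\Lambda=\Lambda_n=\dots=\Lambda_{n+r-1}$ have multiplicity $r$ and eigenspace $E$. For a quadratic form on $E$, we denote by $[\,\cdot\,]_j$ its $j$-th smallest eigenvalue with respect to $B_0$. We use $W$, $N$ and $F_i$ from \S\,\ref{sec-limit}. For $\alpha\le1$, define $Z_W\in\mathcal Z$ by $q(Z_W,V)=\sum_iF_i\mean V_i$ for all $V\in\mathcal Z$, and put
\[
Q[W]=\ell_0\sum_i|\omega_i|\big(W_i'(0)^2+\Lambda\,W(0)^2\big)-q[Z_W].
\]

\begin{corollary}\label{first}
Let $\Lambda>0$ and $1\le j\le r$. Then $\lambda_{n+j-1}(\e)$ equals
\[
\begin{array}{ll}
\Lambda+\big[\e\,Q-\e^{1-\alpha}\Lambda\,m\,W(0)^2\big]_j+\cO(\e^2+\e^{2-2\alpha}),&\alpha<1,\\[1.5mm]
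\Lambda+\e\,[Q]_j+\cO(\e^2),&\alpha=1,\\[1.5mm]
\Lambda+\e^{\alpha-1}(\Lambda m)^{-1}\big[\big(\sum_iF_i\big)^2\big]_j+\cO(\e^{2\alpha-2}+\e),&1<\alpha<2,\\[1.5mm]
\Lambda+\e^{1/2}\big[-2\sum_iF_i\mean N_i\big]_j+\cO(\e),&\alpha=2,\\[1.5mm]
\e^{\alpha-2}\Lambda+\e^{\alpha-1}\big[\sum_ik_i\mean N_i^2\big]_j+\cO(\e^{\alpha}+\e^{2\alpha-3}),&\alpha>2 .
\end{array}
\]
For every $\alpha>1$, the remaining eigenvalue is
\[
\lambda_1(\e)=\e^{\alpha-1}\Big(\frac{k_1+\dots+k_J}m+\cO(\e^{\gamma_1}+\e^{\gamma_2})\Big).
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{main} and Weyl's inequality, it suffices to find the first terms of $H$. Let $\varsigma$ be one free parameter, set the others to zero, and write $A-\Lambda B=\mathsf C_0+\varsigma\mathsf C_1+\varsigma^2\mathsf C_2+\dots$. By \eqref{rec}, the coefficient of $\varsigma$ in $H$ is the form $\mathsf C_1$ on $E$. If this form vanishes, the coefficient of $\varsigma^2$ is
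\[
f\mapsto\mathsf C_2[f]+\mathsf C_1(f,f'),\qquad\text{where }\ \mathsf C_0(f',\cdot)=-\mathsf C_1(f,\cdot).
\]
We also use the identity $\int p_i(W_i'\varphi_i'-\Lambda W_i\varphi_i)\,dt=-F_i$ for solutions of \eqref{edge}.

Let $\alpha\le1$. For $\varsigma=\tau$ we get $\mathsf C_1(f,\tilde f)=-\sum F_i\mean{\tilde Z}_i$. Hence $f'=(0,Z_W,0,0)$ and $\mathsf C_1(f,f')=-q[Z_W]$. Further,
\[
\mathsf C_2[f]=-\ell_0\sum_i\int\theta'p_i\big((W_i')^2+\Lambda W_i^2\big)\,dt .
\]
The factor multiplying $\theta'$ is constant on $[0,\delta]$, and $\int\theta'=-1$. So the coefficient of $\tau^2$ is $Q$. The coefficient of $d_2$ is zero. For $\alpha<1$, the coefficient of $d_1$ is $-\Lambda mW(0)^2$.

Let $\alpha>1$ and $\Lambda>0$. For $\sigma=\tau=0$ the pair $(\Phi^0,\Lambda I)$ solves \eqref{norm}, whatever the other parameters are. So every monomial of $H-\Lambda I$ contains $\sigma$ or $\tau$.
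\begin{itemize}
\item For $1<\alpha<2$ and $\varsigma=\sigma$, we have $\mathsf C_1(f,\tilde f)=-\tilde c\sum F_i$ and $\mathsf C_2[f]=0$. The vector $f'$ has the single component $c=-(\Lambda m)^{-1}\sum F_i$.
\item For $\alpha=2$ and $\varsigma=\tau$, we have $\mathsf C_1[f]=-2\sum F_i\mean N_i$.
\item For $\alpha>2$ and $\varsigma=\tau$, we have $\mathsf C_1(f,\cdot)=0$ and $\mathsf C_2[f]=\sum k_i\mean N_i^2$. The coefficient of $\sigma^2$ is zero.
\end{itemize}
By the parity statement of Proposition~\ref{frame}, all other monomials fall into the stated remainders.

Finally, let $\alpha>1$ and $\Lambda=0$. Then $H=0$ for $\sigma=0$. For $\varsigma=\sigma$ and $f=(m^{-1/2},0,0,0)$, we have $\mathsf C_1(f,\cdot)=0$ and $\mathsf C_2[f]=m^{-1}\sum k_i$. It remains to note that $\e^s\sigma^2=\e^{\alpha-1}$.
\end{proof}

\section{Uniform approximation in the rectilinear case}\label{sec-unif}

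Let the junction be rectilinear. A vector $f\in X$ is then equivalent to a pair $(N,w)$, where now $N=\sigma c+\tau Z\in\cN$, and $w_i\in H^1(\e\ell_0,\ell_i)$ satisfies $w_i(\e\ell_0)=\mean N_i$ and $w_i(\ell_i)=0$. In these terms
\begin{equation}\label{model}
(A-\e^{-s}\lambda B)[f]=\frac1\e\,\mathfrak m_{\zeta,z}[N]+\sum_i|\omega_i|\int_{\e\ell_0}^{\ell_i}\big((w_i')^2-\lambda w_i^2\big)\,dx_i,
\end{equation}
where $\zeta=\e^{2-\alpha}\lambda$, $z=\e^2\lambda$ and
\[
\mathfrak m_{\zeta,z}[N]=q[N]-\zeta\int_{\Xi^{(0)}}\varrho_0N^2-z\sum_i\int_{\Xi^{(i)}}|N^\perp|^2 .
\]
Let $\lambda_n^*(\e)$ be the minimax values of $\e^sA[f]/B[f]$. For $z<\varkappa^2$ the form \eqref{model} is a compact perturbation of a coercive one. So the values $\lambda_n^*(\e)<\varkappa^2/\e^2$ are eigenvalues of this pencil.

They solve a finite-dimensional equation. Let $\cN_0=\{V\in\cN:\mean V_i=0\ \forall i\}$, and suppose that $\mathfrak m_{\zeta,z}$ is non-degenerate on $\cN_0$. For $\mathbf n\in\R^J$ there is then a unique $N\in\cN$ with $\mean N_i=\mathbf n_i$ and $\mathfrak m_{\zeta,z}(N,\cN_0)=0$. The formula $\mathbf n^T\mathsf M(\zeta,z)\mathbf n=\mathfrak m_{\zeta,z}[N]$ defines a symmetric $J\times J$ matrix. It is analytic near $(0,0)$ and depends neither on $\e$ nor on $\alpha$.

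An eigenvector has $w_i=\mathbf b_i\sin\big(\sqrt\lambda\,(\ell_i-x_i)\big)$ with some $\mathbf b\in\R^J$. Put $l_i=\ell_i-\e\ell_0$. Wherever $\mathsf M$ is defined, the eigenvalue problem for \eqref{model} reduces to
\begin{equation}\label{secular}
\Big(\mathsf M(\e^{2-\alpha}\lambda,\e^2\lambda)\operatorname{diag}\big(\sin(\sqrt\lambda\,l_i)\big)+\e\sqrt\lambda\,\operatorname{diag}\big(|\omega_i|\cos(\sqrt\lambda\,l_i)\big)\Big)\mathbf b=0 .
\end{equation}

\begin{theorem}\label{uniform}
For a rectilinear junction there are $C,c_0,\e_0>0$, independent of $n$, $\alpha$ and $\varrho_0$, such that
\[
\lambda_n^*(\e)\le\lambda_n(\e)\le\big(1+Ce^{-c_0/\e}\big)\,\lambda_n^*(\e)
\]
whenever $\e<\e_0$ and $\lambda_n(\e)\le\varkappa^2/(2\e^2)$.
\end{theorem}

\begin{proof}
Extending the parts $u_i^\perp$ by zero beyond the bases embeds $\cH_\e$ into $X$ and preserves both forms. This gives the first inequality.

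Take $\lambda$ slightly larger than $\lambda_n^*(\e)$, so that $z\le\frac23\varkappa^2$. The form \eqref{model} is non-positive on some $n$-dimensional subspace. For $f$ in this subspace, let $g_p$ be the Fourier coefficients of $N^\perp|_{\Upsilon_i}$ with respect to the non-constant Neumann eigenfunctions of $\omega_i$. Denote their eigenvalues by $\varkappa_p^2$, and put $e_p=(\varkappa_p^2-z)^{1/2}$.

Among mean-free functions $Y$ with this trace, the minimum of $\int(|\nabla Y|^2-zY^2)$ over $\Xi^{(i)}$ is $\sum e_pg_p^2$. Over the cylinder of length $l_i/\e$, with $Y=0$ at the far end, the minimum is $\sum e_p\coth(e_pl_i/\e)\,g_p^2$. The two values differ by at most $Ce^{-c_0/\e}\sum\varkappa_pg_p^2$. Moreover, $\sum\varkappa_pg_p^2\le\int|\nabla Y|^2$ for the second minimizer.

Define $u\in\cH_\e$ by keeping $N|_{\Xi^{(0)}}$ and $w$, and taking the second minimizer for $u_i^\perp$. Then
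\[
a_\e[u]-\e^{-s}\lambda\,b_\e[u]\le(A-\e^{-s}\lambda B)[f]+Ce^{-c_0/\e}a_\e[u]\le Ce^{-c_0/\e}a_\e[u].
\]
The linear map $f\mapsto u$ is injective on our subspace. Indeed, if $u=0$ and $f\neq0$, then \eqref{model} is positive, since $z<\varkappa^2$. The minimax principle gives $(1-Ce^{-c_0/\e})\lambda_n(\e)\le\lambda$. It remains to let $\lambda\downarrow\lambda_n^*(\e)$.
\end{proof}

\section{Sharpness of the asymptotic scale}\label{sec-sharp}

\begin{proposition}\label{half}
Let $\alpha=2$. For any junction, after multiplying $\varrho_0$ by a suitable positive constant, the expansion of some eigenvalue contains the term $\e^{1/2}$ with a non-zero coefficient.
\end{proposition}

\begin{proof}
The space $\mathcal Z$ is the $q$-orthogonal sum of two subspaces: the closed span of the non-constant eigenfunctions of \eqref{local}, and the functions vanishing in $\Xi^{(0)}$. The functional $\mean\cdot_1$ is non-zero on $\mathcal Z$ and zero on the second subspace. So some eigenfunction $N$, with eigenvalue $\eta>0$, has $\mean N_1\ne0$.

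Rescale $\varrho_0$ so that $\eta$ becomes a Dirichlet eigenvalue of the first edge. The corresponding eigenfunction has $F_1\ne0$. Hence the form $-2\sum F_i\mean N_i$ in Corollary~\ref{first} is non-zero on $E$.
\end{proof}

For a multiple eigenvalue, the group $\Z+\alpha\Z$ cannot be replaced by the set of numbers $k-p\alpha$ with $k,p\ge0$.

\begin{proposition}\label{scale}
Let $\Xi^{(0)}=(-\ell_0,\ell_0)^3$. Attach three rectilinear cylinders along the coordinate axes, with $\ell_i=1$ and with $\omega_i=\omega$ a centred disc of radius less than $\ell_0$. There is a smooth positive density $\varrho_0$ with the following property. For every irrational $\alpha\in(0,1)$, the expansions of $\lambda_2(\e)$ and $\lambda_3(\e)$ each contain a non-zero term $\e^{k+p\alpha}$ with $k\in\Z$ and $p\ge1$.
\end{proposition}

\begin{proof}
Here $\Lambda_2=\Lambda_3=\pi^2$. The eigenfunctions are $W_i=\mathbf b_i\sin(\pi(1-x_i))$, with $\mathbf b$ in the plane $\Pi=\{\sum\mathbf b_i=0\}$. We take $\varrho_0=1+\varsigma\varrho_1$, where $\varrho_1\in C_0^\infty(\Xi^{(0)})$ is real and $\varsigma$ is small.

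{\bf 1.} The matrix $\mathsf M$ is analytic in $(\zeta,z,\varsigma)$. If $\zeta\varsigma=0$, it commutes with the cyclic permutation of the axes. It then leaves $\Pi$ invariant and is scalar on $\Pi$. In particular, $\mathsf M(0,0)$ vanishes on $(1,1,1)$ and equals $\mu I$ on $\Pi$, with $\mu>0$.

Apply the transformation \eqref{kato}, with $P_0$ the projection onto $\Pi$. It splits off an analytic symmetric block $\widetilde{\mathsf M}$ acting on $\Pi$. The eigenvalues of this block are $\mathcal T\pm|\mathcal X|$, where
\[
\mathcal T=\tfrac12\operatorname{tr}\widetilde{\mathsf M},\qquad
\mathcal X=\tfrac13\,\mathbf e^T\widetilde{\mathsf M}\mathbf e,\qquad
\mathbf e=(1,e^{2\pi\mathrm i/3},e^{4\pi\mathrm i/3})^T .
\]
All forms are extended bilinearly to complex arguments. At points with $\zeta\varsigma=0$ we have $\mathcal X=0$ and $\mathsf U=I$, and the first derivatives of $\mathsf U$ are off-diagonal. So at such points the first derivatives of $3\mathcal X$ and of $\mathbf e^T\mathsf M\mathbf e$ coincide.

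Let $Y=Y_0+\zeta Y_1+zY_2+\dots$ be the function $N$ from the definition of $\mathsf M$, for $\mathbf n=\mathbf e$ and $\varsigma=0$. Then $Y_1,Y_2\in\cN_0$, and for all $V\in\cN_0$
\begin{equation}\label{Y}
q(Y_0,V)=0,\qquad q(Y_1,V)=\int_{\Xi^{(0)}}Y_0V,\qquad q(Y_2,V)=\sum_i\int_{\Xi^{(i)}}Y_0^\perp V^\perp .
\end{equation}
The cyclic permutation multiplies $Y_0$, $Y_1$ and $Y_2$ by the same non-real cube root of unity. In particular $\int_{\Xi^{(0)}}Y_0^2=0$. Differentiating $\mathfrak m_{\zeta,z}$ at its stationary point, we get
\begin{equation}\label{X}
3\,\partial_\varsigma\mathcal X\big|_{\varsigma=0}=-\zeta\int\varrho_1Y^2,\qquad
3\,\partial_\zeta\mathcal X\big|_{\zeta=z=0}=-\varsigma\int\varrho_1Y_0^2 .
\end{equation}

{\bf 2.} We claim that $Y_0,Y_1,Y_2$ are linearly independent in $\Xi^{(0)}$. Only $Y_0$ has non-zero means over the faces. Of the other two, $Y_2$ is harmonic in $\Xi^{(0)}$, while $-\Delta Y_1=Y_0\not\equiv0$. So it is enough to show that $Y_2\not\equiv0$ in $\Xi^{(0)}$.

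Suppose the contrary. Choose $V_0\in\cN$ equal to the constant $\overline{\mathbf e}_i$ in each $\Xi^{(i)}$. Then $q(Y_2,V_0)=0$, and $q(Y_2,\overline{Y_0})=0$ by the first relation in \eqref{Y}. The last relation, with $V=\overline{Y_0}-V_0$, now gives $Y_0^\perp=0$ in all three cylinders.

Add to $Y_0$ the function $\mu|\omega|^{-1}\mathbf e_i(\xi_i-\ell_0)$ in each $\Xi^{(i)}$. The result is harmonic in $\Xi$, because $q(Y_0,V)=\mu\sum\mathbf e_i\mean V_i$ for all $V\in\cN$. It is a non-constant affine function of $\xi_1$ in $\Xi^{(1)}$, and of $\xi_2$ in $\Xi^{(2)}$. This contradicts the analyticity of harmonic functions and proves the claim.

It follows that the real and imaginary parts of $Y_0^2$, $Y_0Y_1$ and $Y_0Y_2$ are linearly independent over $\R$ in $\Xi^{(0)}$. Indeed, a linear relation has the form $\operatorname{Re}\Theta=0$, where $\Theta=Y_0(a_0Y_0+a_1Y_1+a_2Y_2)$ with complex $a_j$. The cyclic permutation multiplies $\Theta$ by a non-real number, so $\Theta=0$. The harmonic function $Y_0$ is non-zero on a dense set, and therefore all $a_j=0$.

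We can thus choose $\varrho_1$ so that
\[
\int\varrho_1Y_0^2=0,\qquad\int\varrho_1Y_0Y_1=1,\qquad\int\varrho_1Y_0Y_2=\mathrm i .
\]
By \eqref{X},
\begin{equation}\label{Xexp}
\mathcal X=\zeta\big(C_1\zeta+C_2z+\cO(\zeta^2+z^2)\big),
\end{equation}
where $C_1=-\frac23\varsigma+\cO(\varsigma^2)$ and $C_2=-\frac23\mathrm i\varsigma+\cO(\varsigma^2)$. Fix a small $\varsigma\ne0$ such that $C_2/C_1\notin\R$.

{\bf 3.} Let $\lambda$ be the sum of the convergent series $\hat\nu_2$ or $\hat\nu_3$. By \eqref{formal} it satisfies \eqref{secular}, with a vector $\mathbf b$ that tends to a non-zero element of $\Pi$. Put $l=1-\e\ell_0$. Equation \eqref{secular} shows that $\sin(\sqrt\lambda\,l)\neq0$, and that $\mathbf b$ is an eigenvector of $\mathsf M$ with eigenvalue $-\e|\omega|\sqrt\lambda\cot(\sqrt\lambda\,l)$. Since $\mathbf b$ is close to $\Pi$, this eigenvalue is $\mathcal T\pm|\mathcal X|$. Hence
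\begin{equation}\label{square}
\mathcal Y^2=|\mathcal X|^2,\qquad\text{where }\ \mathcal Y=\mathcal T+\e|\omega|\sqrt\lambda\,\cot(\sqrt\lambda\,l),
\end{equation}
and $\e^{-1}\tan(\sqrt\lambda\,l)\to-\pi|\omega|/\mu\ne0$.

Suppose that $\lambda$ belongs to the ring $\mathscr R\subset\mathscr S(\Z+\alpha\Z)$ of convergent series whose exponents all have the form $k-p\alpha$ with $k,p\ge0$. Then $\zeta=\e^{2-\alpha}\lambda$, $z=\e^2\lambda$, $\mathcal T$ and $\e^{-1}\tan(\sqrt\lambda\,l)$ belong to $\mathscr R$. The last of these has a non-zero constant term, so it is invertible. Thus $\mathcal Y\in\mathscr R$.

Since $\alpha$ is irrational, the map $\e^{k-p\alpha}\mapsto\e^k\mathsf x^p$ embeds $\mathscr R$ into the ring $\R[\mathsf x][[\e]]$. There $\lambda=\pi^2+\cO(\e)$, $\zeta=\e^2\mathsf x\lambda$ and $z=\e^2\lambda$. By \eqref{Xexp} and \eqref{square},
\[
\mathcal Y^2=\pi^8\e^8\,\mathsf x^2\,(C_1\mathsf x+C_2)(\overline{C_1}\mathsf x+\overline{C_2})+\cO(\e^9).
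\]
The coefficient of $\e^8$ must therefore be the square of a polynomial. But it has two simple non-real roots. This contradiction shows that $\lambda\notin\mathscr R$.
\end{proof}

\end{document}
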